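\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\loc}{_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Strong maximum principle with supercritical drift]{Strong maximum principle for nondivergence operators with supercritical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonnegative supersolutions of \(-A:D^2+b\cdot\nabla\) in a domain of \(\R^N\), where \(A\) is measurable, \(I\le A\le\Lambda I\), and \(b\in L^q\) with \(q<N\).
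We prove that if \(q>N+1-\frac{N-1}{\Lambda}\), then the zero set of a nontrivial supersolution has zero Hausdorff measure \(\cH^{N-q}\).
Neither the measure nor the threshold can be improved.
Moreover, some restriction on the zero set survives below the classical exponent \(q=N\) if and only if \(\Lambda<N-1\).
The proof combines a maximum principle derived from the \(k\)-Hessian equation with barriers around the cubes where the drift concentrates.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let \(\Omega\subset\R^N\) be open and connected, \(N\ge2\), and let \(A\) be a measurable field of symmetric matrices such that
\begin{equation}\label{eqEllipticity}
I\le A\le\Lambda I.
\end{equation}
We study the zeros of nonnegative functions \(u\) such that
\begin{equation}\label{eqLinear}
-A:D^2u+b\cdot\nabla u\ge0\quad\text{in }\Omega.
\end{equation}
When \(b\in L^N\), a single zero forces \(u\) to vanish everywhere.
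This is false for every smaller exponent, since \(u(x)=|x|^2\) solves
\[
-\Delta u+\frac{Nx}{|x|^2}\cdot\nabla u=0.
\]
How large can the set \(\{u=0\}\) be when \(b\in L^q\) and \(q<N\)?

We answer this question for the extremal form of \eqref{eqLinear}, namely
\begin{equation}\label{eqMain}
\cM^-(D^2u)\le g\,|\nabla u|.
\end{equation}
Here \(g\ge0\) plays the role of \(|b|\), and the Pucci operators
\[
\cM^-(X)=\tr X^+-\Lambda\tr X^-,\qquad \cM^+(X)=\Lambda\tr X^+-\tr X^-
\]
are the minimum and the maximum of \(A:X\) under the constraint \eqref{eqEllipticity}.
The answer depends on the ellipticity through the exponent
\[
q_\Lambda=N+1-\frac{N-1}{\Lambda},
\]
which increases from \(2\) to \(N\) as \(\Lambda\) goes from \(1\) to \(N-1\).

\begin{theorem}\label{thmMain}
Let \(q_\Lambda<q<N\) and \(g\in L^q\loc(\Omega)\).
If \(u\) is a nonnegative supersolution of \eqref{eqMain} in \(\Omega\), then either \(u=0\) in \(\Omega\) or
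\[
\cH^{N-q}(\{u=0\})=0.
\]
\end{theorem}

A continuous function \(u\) is called a \emph{supersolution} if on every ball \(B\Subset\Omega\) it is the uniform limit of functions \(u_n\in W^{2,N}(B)\) such that
\[
\big(\cM^-(D^2u_n)-g|\nabla u_n|\big)^+\to0\quad\text{in }L^N(B).
\]
This class is closed under uniform convergence.
For \(g=|b|\), it contains every \(u\in W^{2,N}\loc(\Omega)\) that satisfies \eqref{eqLinear} almost everywhere.
If the coefficients are continuous, then the ellipticity ratio plays no role:

\begin{corollary}\label{corContinuous}
Let \(A\) be continuous and positive definite, and let \(b\in L^q\loc(\Omega)\) with \(2<q<N\).
If \(u\in W^{2,N}\loc(\Omega)\) is nonnegative and satisfies \eqref{eqLinear} almost everywhere, then either \(u=0\) in \(\Omega\) or \(\cH^{N-q}(\{u=0\})=0\).
\end{corollary}

The strong maximum principle for \(b\in L^N\) goes back to Aleksandrov; see the survey \cite{AN}.
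Safonov \cite{Saf} proved the Harnack inequality under the same assumption; see also Mooney \cite{Moo}.
Pointwise results below \(L^N\) are known under additional hypotheses, such as a scale invariant Morrey bound \cite{DK} or a condition on the divergence of \(b\) \cite{NU,AD}.
Theorem~\ref{thmMain} makes no such assumption.

The corresponding question for the operator \(-\Delta+V\) was asked by B\'enilan and Brezis \cite{BB}.
In that setting, the zero set has zero Newtonian capacity when \(V\in L^1\), by a theorem of Ancona \cite{Anc}.
It has zero \(W^{2,p}\) capacity when \(V\in L^p\) and \(p>1\), by a theorem of Orsina and Ponce \cite{OP}.
These results give some information on our problem when \(\Lambda=1\), because \(\Delta u\le g|\nabla u|\) implies \(\Delta\sqrt u\le\frac14g^2\sqrt u\).
One finds that \(\{u=0\}\) has zero \(W^{2,q/2}\) capacity.
This is weaker than Theorem~\ref{thmMain}, since every set of finite \(\cH^{N-q}\) measure has that property \cite[Theorem~5.1.9]{AH}.
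For measurable coefficients and a general drift in \(L^q\), we know of no earlier bound on the zero set.

To prove Theorem~\ref{thmMain}, we remove the maximal dyadic cubes on which \(g\) is large at the scale of the cube.
Their sides \(\ell_j\) satisfy \(\sum_j\ell_j^{N-q}\le C\int g^q\).
The remaining drift is small in a Morrey space, and we show in Section~\ref{secMaximum} that it can be treated as a perturbation.
In Section~\ref{secBarriers} we bound the influence of a removed cube with center \(y_j\) by a multiple of \((\ell_j/|x-y_j|)^\beta\), where \(\beta\) is any exponent below
\[
\alpha=\frac{N-1}{\Lambda}-1=N-q_\Lambda.
\]
In Section~\ref{secGrowth} we find that the sum of these influences is bounded from below on the zero set.
We then integrate against a measure carried by this set, a device which is used in \cite{OP} with a capacitary measure.
Here we need a Frostman measure, and the integral is under control when \(\beta>N-q\).
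This accounts for the condition \(q>q_\Lambda\).

Section~\ref{secConverse} shows that the theorem is optimal.
Every compact set with zero \(\cH^{N-q}\) measure is the zero set of a supersolution, for some \(g\in L^q\).
When \(q<q_\Lambda\), so is every compact set with finite \(\cH^{N-q}\) measure.
When \(q<\frac{2N\Lambda}{N-1+\Lambda}\), every compact set is a zero set; this covers \(q<2\) if \(\Lambda=1\), and all \(q<N\) if \(\Lambda\ge N-1\).
We do not decide the borderline case \(q=q_\Lambda\), and we do not characterize the zero sets for \(q\) between these two thresholds.

\medskip
We write \(B_r=B(0;r)\).
In Sections~\ref{secMaximum}--\ref{secProof} we assume that \(q_\Lambda<q<N\), so that \(0<N-q<\alpha\).
In those sections, \(C\) denotes constants depending only on \(N\), \(\Lambda\) and \(q\).

\section{A maximum principle for drifts in a Morrey space}\label{secMaximum}

We consider the operator
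\[
Lz=A:D^2z-b\cdot\nabla z,
\]
where \(A\) satisfies \eqref{eqEllipticity} and \(b\) is bounded and measurable in \(\R^N\).
We need an estimate that depends on \(b\) only through the scale invariant quantity
\[
[b]=\sup_{x\in\R^N,\ r>0}r\Big(\fint_{B(x;r)}|b|^q\Big)^{1/q}.
\]

\begin{proposition}\label{propMaximum}
There exists \(\epsilon_0>0\), depending on \(N\), \(\Lambda\) and \(q\), such that the following holds if \([b]\le\epsilon_0\).
Let \(D\) be an open subset of a ball of radius \(R\), let \(e\in L^N(D)\) and let \(M\ge0\).
If \(z\in W^{2,N}\loc(D)\cap C(\overline D)\) satisfies
\[
Lz\ge-e-M|b|\quad\text{a.e.\ in }D,\qquad z\le0\quad\text{on }\partial D,
\]
then
\[
z\le CR\big(\|e\|_{L^N(D)}+M[b]\big)\quad\text{in }D.
\]
\end{proposition}

Dong and Krylov \cite{DK} prove estimates of this kind for Morrey exponents close to \(N\).
To reach the explicit exponent \(q_\Lambda\), we compare with solutions of a \(k\)-Hessian equation.
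This idea is due to Kuo and Trudinger \cite{KT}; see also \cite{CTW}.
We take \(k=\lfloor q_\Lambda\rfloor\).
Since \(q_\Lambda-1<k\le q_\Lambda\), we have
\begin{equation}\label{eqk}
2\le k<q\qquad\text{and}\qquad\Lambda(N-k)<N-1.
\end{equation}

Let \(\sigma_j(X)\) be the \(j\)th elementary symmetric function of the eigenvalues of \(X\), and let \(\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\).
We use the following known facts; \cite{Wan} is a general reference.
\begin{enumerate}[(a)]
\item If \(X\in\Gamma_k\), then any \(N-k+1\) eigenvalues of \(X\) have a positive sum, and \(\sigma_k(X)^{1/k}\le C\tr X\).
\item For every positive \(F\in C^\infty(\overline B_4)\), there is \(\phi\in C^\infty(\overline B_4)\) such that \(D^2\phi\in\Gamma_k\), \(\sigma_k(D^2\phi)=F^k\) and \(\phi=0\) on \(\partial B_4\) \cite{CNS}.
This function is subharmonic, hence nonpositive.
\item For this function \(\phi\) and every \(y\in B_1\),
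\[
-\phi(y)\le C\|\phi\|_{L^1(B_4)}+C\int_0^2\Big(t^{-N}\int_{B(y;t)}F^k\Big)^{1/k}t\dif t.
\]
For \(k\le N/2\) this follows from Labutin's Wolff potential estimate \cite{Lab}.
For \(k>N/2\) the first term suffices, by the interior H\"older estimate of Trudinger and Wang \cite{TW}.
\end{enumerate}

\begin{lemma}\label{lemWolff}
Let \(B\) be a ball of radius \(r\) and let \(f\in C^\infty(\R^N)\) be nonnegative.
If \(w\in C^2(B)\cap C(\overline B)\) satisfies \(\cM^+(D^2w)\ge-f\) in \(B\) and \(w\le0\) on \(\partial B\), then for every \(y\in B\),
\[
w(y)\le C\int_0^{3r}\Big(t^{-N}\int_{B(y;t)\cap B}f^k\Big)^{1/k}t\dif t.
\]
\end{lemma}

\begin{proof}
Let \(X\in\Gamma_k\) have \(i\ge1\) negative eigenvalues, and set \(m=N-k+1\).
By (a), the \(m\) smallest eigenvalues have a positive sum.
Hence \(i<m\) and
\[
\tr X^-\le\frac{m-i}{N-i}\tr X^+\le\frac{N-k}{N-1}\tr X^+.
\]
By \eqref{eqk} and (a), there is thus a constant \(c>0\) such that
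\begin{equation}\label{eqCone}
\cM^-(X)\ge c\,\sigma_k(X)^{1/k}\quad\text{for every }X\in\Gamma_k.
\end{equation}

By scaling, we may assume that \(B=B_1\).
Take a positive smooth function \(F\) with \(F\ge f\) in \(B_1\), and let \(\phi\) be given by (b).
By \eqref{eqCone},
\[
\cM^+\big(D^2(w+\phi/c)\big)\ge\cM^+(D^2w)+\cM^-(D^2\phi)/c\ge0\quad\text{in }B_1.
\]
The classical maximum principle gives \(w\le-\phi/c\) in \(B_1\).

Since \(\phi\) vanishes on \(\partial B_4\), the divergence structure of \(\sigma_k\) yields
\[
\int_{B_4}\sigma_k(D^2\phi)=\frac{4^{1-k}}{k}\binom{N-1}{k-1}\int_{\partial B_4}(\partial_\nu\phi)^k.
\]
Therefore, by H\"older's inequality,
\[
\|\phi\|_{L^1(B_4)}=\int_{B_4}\frac{16-|x|^2}{2N}\Delta\phi\le C\int_{\partial B_4}\partial_\nu\phi\le C\|F\|_{L^k(B_4)}.
\]
We insert this bound in (c), and let \(F\) tend to \(f\chi_{B_1}\) boundedly and almost everywhere.
The resulting term \(\|f\|_{L^k(B_1)}\) is controlled by the part \(2<t<3\) of the integral in the statement.
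\end{proof}

To absorb the drift we also need a gradient bound.
We fix \(0<\eta\le1/N\) so small that \(p=q/(1+\eta)\) is larger than \(k\), and we set
\[
\|f\|_*=\sup_{x\in\R^N,\ 0<r\le1}r^{1+\eta}\Big(\fint_{B(x;r)}|f|^p\Big)^{1/p}.
\]
Since \(p<q<N\), we have
\begin{equation}\label{eqNorms}
\|f\|_*\le[f]\le C\|f\|_{L^N(\R^N)}.
\end{equation}
Neither \(\|\cdot\|_*\) nor \([\,\cdot\,]\) is increased by mollification.

\begin{lemma}\label{lemGradient}
For every nonnegative \(f\in C_c^\infty(\R^N)\) there exists \(v\in C^2(B_2)\) such that \(\cM^+(D^2v)=-f\) and
\[
0\le v\le C\|f\|_*,\qquad
\|\nabla v\|_{L^N(B_1)}\le C\|f\|_*,\qquad
\big\||b||\nabla v|\chi_{B_1}\big\|_*\le C[b]\,\|f\|_*.
\]
\end{lemma}

The proof uses Caffarelli's approximation method \cite[Chapter~8]{CC} in the pointwise form of \cite{DKM}, followed by Hedberg's splitting of scales \cite[Section~3.1]{AH}.
We recall two consequences of the Evans--Krylov theory; see \cite[Section~17.5]{GT} and \cite[Chapter~6]{CC}.
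The Dirichlet problem for \(\cM^+\) in a ball, with smooth right-hand side and continuous boundary data, has a classical solution.
If \(\cM^+(D^2h)=0\) in \(B(x;r)\), then \(|D^2h|\le Cr^{-2}\sup|h|\) in \(B(x;r/2)\).

\begin{proof}[Proof of Lemma~\ref{lemGradient}]
We may assume that \(\|f\|_*=1\).
Let \(B\) be a ball of radius \(r\le2\) and set \(f_B=(\fint_Bf^k)^{1/k}\).
For \(t\le3r\),
\[
\Big(t^{-N}\int_{B(y;t)\cap B}f^k\Big)^{1/k}\le C\min\big\{t^{-1-\eta},(r/t)^{N/k}f_B\big\}.
\]
We bound this minimum by the geometric mean with weights \(1-\frac1N\) and \(\frac1N\).
Since \((1+\eta)(1-\frac1N)+\frac1k<2\), the conclusion of Lemma~\ref{lemWolff} implies
\begin{equation}\label{eqInterpolated}
w\le Cr^{1-\eta}\big(r^{1+\eta}f_B\big)^{1/N}\quad\text{in }B.
\end{equation}
Let \(v\) solve \(\cM^+(D^2v)=-f\) in \(B_2\), with \(v=0\) on \(\partial B_2\).
Then \(v\ge0\), and \eqref{eqInterpolated} gives \(v\le C\).

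Fix \(x\in B_1\).
For \(0<r\le1\), define
\[
f^*(x)=\sup_{0<t\le1}f_{B(x;t)},\qquad
\theta(r)=r^{-\eta}\min\big\{1,r^{1+\eta}f^*(x)\big\}^{1/N}.
\]
Let \(P_r\) be a best uniform affine approximation of \(v\) in \(B(x;r)\), and set
\[
E(r)=r^{-1}\|v-P_r\|_{L^\infty(B(x;r))}.
\]
Let \(h\) solve \(\cM^+(D^2h)=0\) in \(B(x;r)\), with \(h=v\) on the boundary.
By subadditivity of \(\cM^+\), estimate \eqref{eqInterpolated} applies to \(v-h\) and to \(h-v\), so that \(|v-h|\le Cr\theta(r)\).
The maximum principle gives \(|h-P_r|\le rE(r)\), and thus \(|D^2h|\le CE(r)/r\) in \(B(x;r/2)\).
Comparing \(v\) with the affine Taylor polynomial of \(h\) at \(x\), we get for \(0<\tau\le\frac12\),
\[
E(\tau r)\le C\tau E(r)+C\tau^{-1}\theta(r).
\]
We fix \(\tau\) with \(C\tau\le\frac12\) and sum over \(r=\tau^i\):
\[
\sum_{i\ge0}E(\tau^i)\le C+C\sum_{i\ge0}\theta(\tau^i).
\]
We have \(|\nabla P_1|\le C\) and \(|\nabla P_{\tau r}-\nabla P_r|\le CE(r)\).
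Moreover, \(\nabla P_r\to\nabla v(x)\) as \(r\to0\).
Hence \(|\nabla v(x)|\le C+C\sum_i\theta(\tau^i)\).
We split this sum at the scale \((1+f^*(x))^{-1/(1+\eta)}\).
Both parts are bounded by geometric series because \(\eta<(1+\eta)/N\), and we obtain
\begin{equation}\label{eqHedberg}
|\nabla v(x)|\le C\big(1+f^*(x)\big)^{\eta/(1+\eta)}.
\end{equation}

Now let \(B(y;r)\) be any ball with \(r\le1\).
At its points, the radii \(t\ge r\) contribute at most \(r^{-1-\eta}\) to \(f^*\), while the smaller radii only involve \(f\chi_{B(y;2r)}\).
The maximal theorem in \(L^{p/k}\) thus gives \(\fint_{B(y;r)}(f^*)^p\le Cr^{-(1+\eta)p}\).
With \(s=q/\eta\), it follows from \eqref{eqHedberg} that
\[
\Big(\fint_{B(y;r)}|\nabla v|^s\chi_{B_1}\Big)^{1/s}\le Cr^{-\eta}.
\]
Since \(s\ge N\) and \(\frac1q+\frac1s=\frac1p\), H\"older's inequality gives the last two estimates of the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propMaximum}]
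By scaling, we may assume that \(D\subset B_1\).
Let \(f_0=(|e|+M|b|)\chi_D\) and fix \(\gamma>0\).
Given \(f_i\), take a mollification \(\tilde f_i\) of \(f_i\) such that \(\|f_i-\tilde f_i\|_{L^N}\le2^{-i}\gamma\).
Let \(v_i\) be the function that Lemma~\ref{lemGradient} associates with \(\tilde f_i\), and set
\[
f_{i+1}=|b||\nabla v_i|\chi_{B_1}.
\]
If \(\epsilon_0\) is small enough, then \(\|f_i\|_*\le2^{-i}\|f_0\|_*\).
Since \(b\) is bounded, the lemma also shows that \(f_i\to0\) in \(L^N\).

We have \(Lv_i\le-\tilde f_i+f_{i+1}\) in \(B_1\).
Consequently,
\[
L\Big(z-\sum_{i<n}v_i\Big)\ge\sum_{i<n}(\tilde f_i-f_i)-f_n\quad\text{a.e.\ in }D.
\]
Aleksandrov's maximum principle \cite[Theorem~9.1]{GT} yields
\[
z\le\sum_{i<n}v_i+C'\big(2\gamma+\|f_n\|_{L^N}\big),
\]
where \(C'\) depends on \(\|b\|_{L^\infty}\), but not on \(n\) or \(\gamma\).
Letting \(n\to\infty\) and then \(\gamma\to0\), we find \(z\le C\|f_0\|_*\).
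We conclude using \eqref{eqNorms}.
\end{proof}

\section{Construction of barriers}\label{secBarriers}

The function \(|x|^{-\alpha}\) solves \(\cM^+(D^2h)=0\) away from the origin; see \cite{ASS} for the general theory of such fundamental solutions.
We show that a drift with small Morrey norm changes this rate of decay only slightly.
In this section and the next one, we fix \(\beta\) such that
\[
N-q<\beta<\alpha.
\]

\begin{proposition}\label{propBarrier}
There exists \(0<\epsilon_1\le\epsilon_0\), depending on \(N\), \(\Lambda\) and \(q\), such that the following holds if \(A\) and \(b\) are smooth in \(\R^N\) and \([b]\le\epsilon_1\).
For every ball \(B(y;r)\) there is \(R>r\) with \(\overline B_1\subset B(y;R)\), for which the solution of
\[
Lh=0\ \text{ in }B(y;R)\setminus\overline{B(y;r)},\qquad
h=1\ \text{ on }\partial B(y;r),\qquad
h=0\ \text{ on }\partial B(y;R)
\]
satisfies
\[
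0\le h(x)\le C\Big(\frac r{|x-y|}\Big)^\beta.
\]
\end{proposition}

\begin{proof}
Fix \(T>1\) such that \(4T^{-\alpha}\le T^{-\beta}\).
Let \(r_i=T^ir\), and take \(R=r_n\) with \(n\) large.
By the maximum principle, \(0\le h\le1\) and the maximum of \(h\) on \(\partial B(y;t)\) is nonincreasing in \(t\).
Denote by \(m_i\) its value at \(t=r_i\).

For \(1\le i<n\), the function
\[
\psi(x)=m_{i+1}+(m_{i-1}-m_{i+1})\Big(\frac{r_{i-1}}{|x-y|}\Big)^\alpha
\]
lies above \(h\) on the boundary of the annulus \(\{r_{i-1}<|x-y|<r_{i+1}\}\).
Inside this annulus,
\[
L(h-\psi)\ge-|b||\nabla\psi|\ge-\frac{\alpha(m_{i-1}-m_{i+1})}{r_{i-1}}\,|b|.
\]
We apply Proposition~\ref{propMaximum} and evaluate on \(\partial B(y;r_i)\):
\[
m_i-m_{i+1}\le\big(T^{-\alpha}+CT^2[b]\big)(m_{i-1}-m_{i+1}).
\]
Choose \(\epsilon_1\) such that \(CT^2\epsilon_1\le T^{-\alpha}\).
The differences \(d_i=m_i-m_{i+1}\) then satisfy \(d_i\le2T^{-\alpha}(d_{i-1}+d_i)\), whence
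\[
d_i\le4T^{-\alpha}d_{i-1}\le T^{-\beta}d_{i-1}.
\]
Since \(d_0\le1\) and \(m_n=0\), we get \(m_i\le CT^{-i\beta}\).
The estimate follows because \(h(x)\le m_i\) when \(|x-y|\ge r_i\).
\end{proof}

\section{A growth lemma in terms of the Hausdorff content}\label{secGrowth}

The content \(\cH^{N-q}_\infty(F)\) is the infimum of \(\sum_jr_j^{N-q}\) over all countable coverings of \(F\) by balls of radii \(r_j\).
It has the same null sets as \(\cH^{N-q}\).
We now prove a quantitative form of Theorem~\ref{thmMain}.

\begin{proposition}\label{propGrowth}
There exist \(\delta,\kappa\in(0,1)\), depending on \(N\), \(\Lambda\) and \(q\), with the following property.
Assume that \(\overline B_1\subset\Omega\), and let \(u\) be a nonnegative supersolution of \eqref{eqMain} such that
\[
|\{u<1\}\cap B_{1/4}|\le\delta|B_{1/4}|.
\]
Then
\[
\cH^{N-q}_\infty\big(\{u\le\kappa\}\cap\overline B_{1/2}\big)\le C\int_{B_1}g^q.
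\]
\end{proposition}

\begin{proof}
Take \(\zeta\in C^\infty(\overline B_1)\) with \(0<\zeta\le1\) in \(B_1\), equal to a multiple of \(|x|^{-\Lambda N}-1\) for \(|x|\ge\frac14\).
A direct computation shows that
\[
\cM^-(D^2\zeta)\ge-C\chi_{B_{1/4}}\quad\text{in }B_1.
\]
We set \(\kappa=\frac14\min_{\overline B_{1/2}}\zeta\) and \(F=\{u\le\kappa\}\cap\overline B_{1/2}\).
We redefine \(g\) to be zero outside \(B_1\).
Let \(\epsilon>0\) be a small constant, to be chosen in terms of \(N\), \(\Lambda\) and \(q\).
Since the content of \(F\) is at most \(1\), we may assume that \(\int g^q\le\epsilon^q\).

\smallskip
We first remove the places where \(g\) concentrates.
Call a dyadic cube \(Q\) of side \(\ell\) \emph{heavy} if \(\int_Qg^q>\epsilon^q\ell^{N-q}\).
Heavy cubes have side less than \(1\), so each of them lies in a maximal one.
Let \(Q_j\) be the maximal heavy cubes, with centers \(y_j\) and diameters \(r_j\), and let \(H\) be their union.
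These cubes are disjoint, whence
\begin{equation}\label{eqCubes}
\sum_jr_j^{N-q}\le C\epsilon^{-q}\int_{B_1}g^q.
\end{equation}
Every dyadic cube is either contained in \(H\) or not heavy.
Covering a ball by \(2^N\) dyadic cubes of comparable size, we deduce that
\begin{equation}\label{eqGoodPart}
[g\chi_{\R^N\setminus H}]\le C\epsilon.
\end{equation}

\smallskip
Next we pass to a linear operator with smooth coefficients.
Adding a small constant to one of the functions in the definition of a supersolution, we obtain \(w\in W^{2,N}(B_1)\) and \(e_0\ge0\) such that
\[
u\le w\le u+\kappa,\qquad
\cM^-(D^2w)\le g|\nabla w|+e_0,\qquad
\|e_0\|_{L^N(B_1)}\le\epsilon.
\]
Choose a measurable field \(A_0\) satisfying \eqref{eqEllipticity} with \(A_0:D^2w=\cM^-(D^2w)\), and extend it by \(I\) outside \(B_1\).
For an integer \(J\), let \(b_0=g\nabla w/|\nabla w|\) at the points of \(B_1\setminus H\) where \(g\le J\) and \(\nabla w\ne0\), and let \(b_0=0\) elsewhere.
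Writing \(H_J=\bigcup_{j\le J}Q_j\), we have almost everywhere in \(B_1\setminus H_J\),
\[
A_0:D^2w-b_0\cdot\nabla w\le e_0+|A_0:D^2w|\,\chi_{\{g>J\}\cup(H\setminus H_J)}.
\]
We fix \(J\) so large that the last term has \(L^N\) norm at most \(\epsilon\).
We then mollify \(A_0\) and \(b_0\).
By dominated convergence and \eqref{eqGoodPart}, this yields an operator \(L\) with smooth bounded coefficients, satisfying \eqref{eqEllipticity} and \([b]\le C\epsilon\), such that
\[
Lw\le e\quad\text{a.e.\ in }B_1\setminus H_J,\qquad\|e\|_{L^N(B_1)}\le3\epsilon.
\]

\smallskip
If \(\epsilon\) is small, then Proposition~\ref{propBarrier} provides a barrier \(h_j\) for each ball \(B(y_j;r_j)\).
Consider
\[
z=\zeta-w-\sum_{j\le J}h_j\quad\text{in}\quad
D=\{x\in B_1:w(x)<1\}\setminus\bigcup_{j\le J}\overline{B(y_j;r_j)}.
\]
At each point of \(\partial D\) we have \(\zeta=0\), or \(w=1\), or \(h_j=1\) for some \(j\).
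Hence \(z\le0\) on \(\partial D\).
Almost everywhere in \(D\),
\[
Lz\ge-C\chi_{\{u<1\}\cap B_{1/4}}-C|b|-e.
\]
Proposition~\ref{propMaximum} gives \(z\le C(\delta^{1/N}+\epsilon)\).
We now choose \(\delta\) and \(\epsilon\) so that the right-hand side is at most \(\kappa\).

Let \(x\in F\), so that \(w(x)\le2\kappa<1\).
Either \(x\) belongs to some ball \(\overline{B(y_j;r_j)}\), or \(x\in D\) and
\[
\sum_{j\le J}h_j(x)\ge4\kappa-2\kappa-\kappa=\kappa.
\]
In both cases,
\begin{equation}\label{eqPotential}
1\le C\sum_j\min\Big\{1,\frac{r_j}{|x-y_j|}\Big\}^\beta.
\end{equation}

\smallskip
By Frostman's lemma \cite[Theorem~5.1.12]{AH}, there is a measure \(\mu\) on \(F\) such that \(\mu(B(y;r))\le r^{N-q}\) for every ball and \(\cH^{N-q}_\infty(F)\le C\mu(F)\).
We integrate \eqref{eqPotential} with respect to \(\mu\), using dyadic annuli around each \(y_j\).
Since \(\beta>N-q\),
\[
\mu(F)\le C\sum_j\sum_{i\ge0}2^{-i\beta}(2^ir_j)^{N-q}\le C\sum_jr_j^{N-q}.
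\]
Together with \eqref{eqCubes}, this proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

Let \(Z=\{u=0\}\) and assume that \(Z\ne\Omega\).
Suppose that \(B(x;4r)\Subset\Omega\) and
\begin{equation}\label{eqDensity}
|Z\cap B(x;r)|<\delta|B(x;r)|.
\end{equation}
For small \(m>0\), the same inequality holds with \(\{u<m\}\) in place of \(Z\).
We apply Proposition~\ref{propGrowth} to \(u(x+4r\,\cdot)/m\), for which \(g\) becomes \(4r\,g(x+4r\,\cdot)\).
This gives
\begin{equation}\label{eqContent}
\cH^{N-q}_\infty\big(Z\cap B(x;2r)\big)\le C\int_{B(x;4r)}g^q.
\end{equation}
A ball of radius \(\rho\) meets \(B(x;2r)\) in a set of measure at most \(C\rho^{N-q}r^q\).
Hence we also have
\begin{equation}\label{eqMeasure}
|Z\cap B(x;2r)|\le Cr^q\int_{B(x;4r)}g^q.
\end{equation}

\smallskip
We claim that if \(B\Subset\Omega\) is a ball and \(|Z\cap B|>0\), then \(B\subset Z\).
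Otherwise, \(u\) is positive in some ball \(U\Subset B\).
Choose a vector \(a\) such that \(Z\cap B\cap(U+a)\) has positive measure; necessarily \(a\neq0\).
Let \(G\) be the integrable function on \(a^\perp\) obtained by integrating \(g^q\), restricted to a compact neighborhood of \(\overline B\) in \(\Omega\), along the lines parallel to \(a\).
The maximal function of \(G\) is finite almost everywhere.
Hence there is a point \(y\in B\cap(U+a)\) at which \(Z\) has density one, and such that
\[
\int_{B(x;4r)}g^q=O(r^{N-1})\quad\text{as }r\to0,
\]
uniformly for \(x\) in the segment \([y-a,y]\subset B\).

For these points \(x\), the right-hand side of \eqref{eqMeasure} is \(O(r^{N-1+q})=o(r^N)\).
Thus, for every small \(r\), if \eqref{eqDensity} holds at one point of the segment, then it holds at all points of the segment within distance \(r\).
It holds at \(y-a\in U\), and so, after finitely many steps, at \(y\).
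This contradicts the fact that \(Z\) has density one at \(y\), and proves the claim.

By the claim, the interior of \(Z\) is relatively closed in \(\Omega\).
Since \(\Omega\) is connected, this interior is empty.
A second use of the claim shows that \(|Z|=0\).

\smallskip
Estimate \eqref{eqContent} therefore holds whenever \(B(x;4r)\Subset\Omega\).
Let \(K\subset Z\) be compact and let \(r\) be small.
Take a maximal \(r\)-separated set of points \(x_i\) in \(K\).
The balls \(B(x_i;2r)\) cover \(K\), and the balls \(B(x_i;4r)\) have bounded overlap.
Hence
\[
\cH^{N-q}_\infty(K)\le C\int_{\{\dist(\cdot,K)<4r\}}g^q.
\]
The right-hand side tends to zero with \(r\), because \(|K|=0\).
As \(Z\) is a countable union of compact sets, we conclude that \(\cH^{N-q}(Z)=0\).
\qed

\begin{proof}[Proof of Corollary~\ref{corContinuous}]
Since \(q>2\), there is \(\Lambda>1\) such that \(q_\Lambda<q\).
Near any given point, condition \eqref{eqEllipticity} holds after a linear change of variables and multiplication of the inequality by a positive constant.
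Theorem~\ref{thmMain} then gives the alternative in a neighborhood of each point.
By connectedness, the same alternative holds throughout \(\Omega\).
\end{proof}

\section{Supersolutions with a prescribed zero set}\label{secConverse}

We now turn to the optimality of Theorem~\ref{thmMain}.
Here \(\Lambda\ge1\) is arbitrary, so \(\alpha\) may have either sign.

\begin{proposition}\label{propConverse}
Let \(1\le q<N\) and let \(K\subset\R^N\) be compact.
Assume that one of the following conditions holds:
\begin{enumerate}[(i)]
\item \(\cH^{N-q}(K)=0\);
\item \(q<q_\Lambda\) and \(\cH^{N-q}(K)<\infty\);
\item \(q<\frac{2N\Lambda}{N-1+\Lambda}\).
\end{enumerate}
Then there exist \(g\in L^q(\R^N)\) and a nonnegative supersolution \(u\) of \eqref{eqMain} in \(\R^N\) such that \(\{u=0\}=K\).
\end{proposition}

Our examples are uniform limits of locally semiconcave functions, and we do not claim that they belong to \(W^{2,N}\loc\).
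A locally semiconcave function that satisfies \eqref{eqMain} almost everywhere is a supersolution.
Indeed, the Hessians of its mollifications are locally bounded from above, and their first and second derivatives converge almost everywhere.
The errors in the definition thus tend to zero by dominated convergence.
The minimum of two such functions is again one, because at almost every point its derivatives agree with those of one of them.

Given an open set \(\omega\supset K\), a \emph{well in \(\omega\) of depth \(\epsilon\) and cost \(m\)} is a locally semiconcave function \(\varphi:\R^N\to[0,1]\) such that
\[
\{\varphi<1\}\Subset\omega,\qquad\varphi\le1-\epsilon\ \text{ on }K,
\]
and which satisfies \eqref{eqMain} almost everywhere for some \(g\) with \(\int g^q\le m\).

\begin{lemma}\label{lemWells}
Let \(\epsilon_n\in(0,1)\) and \(m_n>0\) be such that \(\sum_n\epsilon_n=\infty\) and \(\sum_nm_n<\infty\).
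Assume that for every \(n\) and every open set \(\omega\supset K\) there is a well in \(\omega\) of depth \(\epsilon_n\) and cost \(m_n\).
Then the conclusion of Proposition~\ref{propConverse} holds.
\end{lemma}

\begin{proof}
Let \(a_1=2\) and \(a_{n+1}=(1-\epsilon_n/3)a_n\), so that \(a_n\) decreases to zero.
We start from \(u_0=1\).
Given a positive locally semiconcave function \(u_{n-1}\) with \(u_{n-1}<a_n\) on \(K\), we take a well \(\varphi_n\) of depth \(\epsilon_n\) and cost \(m_n\) in
\[
\omega_n=\{u_{n-1}<a_n\}\cap\{\dist(\cdot,K)<1/n\}.
\]
We define
\[
u_n=\min\Big\{u_{n-1},\,a_n\frac{1+\varphi_n}{2}\Big\}\ \text{ in }\omega_n,\qquad u_n=u_{n-1}\ \text{ elsewhere.}
\]
The functions \(u_n\) and \(u_{n-1}\) agree outside a compact subset of \(\omega_n\).
Thus \(u_n\) is positive and locally semiconcave, and \(u_n<a_{n+1}\) on \(K\).
If \(g_n\) is the function associated with \(\varphi_n\), then \(g=\sup_ng_n\) belongs to \(L^q\), and every \(u_n\) is a supersolution for this \(g\).

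Let \(u\) be the limit of the nonincreasing sequence \((u_n)\).
If \(u(x)\ne u_n(x)\), take the first index \(i>n\) with \(u_i(x)\ne u_n(x)\).
Then \(x\in\omega_i\), and so \(u_n(x)<a_i\).
Hence \(0\le u_n-u\le a_{n+1}\), and \(u\) is a supersolution.
It vanishes on \(K\).
At each point outside \(K\) the sequence is eventually constant, so that \(u\) is positive there.
\end{proof}

In case (iii) we use a periodic array of small holes, whose size is the one known from homogenization of obstacle problems \cite{CM,CL}.

\begin{proof}[Proof of Proposition~\ref{propConverse}]
Given \(\beta>\max\{\alpha,0\}\), consider the increasing \(C^{1,1}\) function
\[
W(t)=\frac{\beta}{\beta+2}\,t^2\ \text{ for }0\le t\le1,\qquad
W(t)=1-\frac{2}{\beta+2}\,t^{-\beta}\ \text{ for }t\ge1.
\]
The function \(w(x)=W(|x-y|/r)\) satisfies
\begin{equation}\label{eqProfile}
\cM^-(D^2w)=
\begin{cases}
N|x-y|^{-1}|\nabla w|&\text{if }0<|x-y|<r,\\
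-c_0\,r^\beta|x-y|^{-\beta-2}&\text{if }|x-y|>r,
\end{cases}
\end{equation}
where \(c_0=2\beta\Lambda(\beta-\alpha)/(\beta+2)>0\).
Let \(\omega\supset K\) be open.

\smallskip
To treat (i) and (ii), cover \(K\) by finitely many balls \(B(y_j;R_j)\) such that \(B(y_j;2R_j)\Subset\omega\).
For \(0<\rho\le1\), let
\[
\varphi(x)=\min\bigg\{1,\ \min_j\frac{W\big(|x-y_j|/(\rho R_j)\big)}{W(2/\rho)}\bigg\}.
\]
On \(K\) we have \(\varphi\le W(1/\rho)/W(2/\rho)\le1-c_1\rho^\beta\), where \(c_1\in(0,1)\) depends only on \(\beta\).
By \eqref{eqProfile}, we may take
\[
g(x)=\max_jN|x-y_j|^{-1}\chi_{B(y_j;\rho R_j)}(x).
\]
Thus \(\varphi\) is a well of depth \(c_1\rho^\beta\) and cost \(C\rho^{N-q}\sum_jR_j^{N-q}\).

In case (i), the sum \(\sum_jR_j^{N-q}\) can be made arbitrarily small.
We take \(\rho=1\) and apply Lemma~\ref{lemWells} with \(\epsilon_n=c_1\) and \(m_n=2^{-n}\).

In case (ii), this sum can be bounded independently of \(\omega\).
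Since \(N-q>\max\{\alpha,0\}\), we may choose \(\beta<N-q\).
Taking \(\rho=n^{-1/\beta}\), we get the depth \(c_1/n\) and a cost of order \(n^{-(N-q)/\beta}\).
Lemma~\ref{lemWells} applies again.

\smallskip
In case (iii), we have \(q(\alpha+2)<2N\) and \(q<N\).
We may therefore choose \(\beta\) such that \(q(\beta+2)<2N\).
Take a smooth function \(\phi\) with \(0\le\phi\le1\), \(\phi=0\) on \(K\) and \(1-\phi\in C_c^\infty(\omega)\).
The constants below may depend on \(\phi\) and \(\beta\).
For a large constant \(M\) and a small \(d>0\), define \(r\) by \(r^\beta=Md^{\beta+2}\), and set
\[
\psi_y(x)=\phi(x)+\tfrac12W(|x-y|/r),\qquad
\varphi=\min\Big\{1,\ \min_{y\in d\Z^N}\psi_y\Big\}.
\]
The inner minimum is attained at the lattice points nearest to \(x\).
Hence \(\varphi\) is locally semiconcave.
Moreover, \(\varphi\le\frac12\) on \(K\), and \(\varphi=1\) wherever \(\phi=1\).

For \(r<|x-y|\le\sqrt Nd\), identity \eqref{eqProfile} gives
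\[
\cM^-(D^2\psi_y)\le\cM^+(D^2\phi)-\tfrac12c_0MN^{-(\beta+2)/2}.
\]
We fix \(M\) so that the right-hand side is nonpositive.
No drift is then needed outside the balls \(B(y;r)\).

Inside such a ball, \(cr^{-2}I\le D^2\psi_y\le Cr^{-2}I\) when \(d\) is small.
Let \(x_y\) be a minimum point of \(|\nabla\psi_y|\) on the closed ball.
Then
\[
cr^{-2}|x-x_y|\le|\nabla\psi_y(x)-\nabla\psi_y(x_y)|\le2|\nabla\psi_y(x)|.
\]
So \(\psi_y\) satisfies \eqref{eqMain} almost everywhere in \(B(y;r)\) with \(g(x)=C|x-x_y|^{-1}\).
At most \(Cd^{-N}\) of these balls meet the support of \(1-\phi\).
It follows that \(\varphi\) is a well of depth \(\frac12\) and cost
\[
Cd^{-N}r^{N-q}=C'd^{(2N-q(\beta+2))/\beta}.
\]
This cost tends to zero with \(d\), and Lemma~\ref{lemWells} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.

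\bibitem{AD} D.~Albritton and H.~Dong, \emph{Regularity properties of passive scalars with rough divergence-free drifts}, arXiv:2107.12511.

\bibitem{Anc} A.~Ancona, \emph{Une propri\'et\'e d'invariance des ensembles absorbants par perturbation d'un op\'erateur elliptique}, Comm. Partial Differential Equations \textbf{4} (1979).

\bibitem{AN} D.~E. Apushkinskaya and A.~I. Nazarov, \emph{The normal derivative lemma and surrounding issues}, Russian Math. Surveys \textbf{77} (2022).

\bibitem{ASS} S.~N. Armstrong, B.~Sirakov and C.~K. Smart, \emph{Fundamental solutions of homogeneous fully nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{64} (2011).

\bibitem{BB} Ph.~B\'enilan and H.~Brezis, \emph{Nonlinear problems related to the Thomas--Fermi equation}, J. Evol. Equ. \textbf{3} (2003).

\bibitem{CC} L.~Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.

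\bibitem{CL} L.~Caffarelli and K.-A. Lee, \emph{Viscosity method for homogenization of highly oscillating obstacles}, Indiana Univ. Math. J. \textbf{57} (2008).

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg and J.~Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985).

\bibitem{CTW} S.~Chen, N.~S. Trudinger and X.-J. Wang, \emph{Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients}, arXiv:2610.23596.

\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol.~II, Pitman, 1982.

\bibitem{DKM} P.~Daskalopoulos, T.~Kuusi and G.~Mingione, \emph{Borderline estimates for fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014).

\bibitem{DK} H.~Dong and N.~V. Krylov, \emph{Aleksandrov's estimates for elliptic equations with drift in Morrey spaces containing \(L_d\)}, Proc. Amer. Math. Soc. \textbf{150} (2022).

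\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{KT} H.-J. Kuo and N.~S. Trudinger, \emph{New maximum principles for linear elliptic equations}, Indiana Univ. Math. J. \textbf{56} (2007).

\bibitem{Lab} D.~A. Labutin, \emph{Potential estimates for a class of fully nonlinear elliptic equations}, Duke Math. J. \textbf{111} (2002).

\bibitem{Moo} C.~Mooney, \emph{Harnack inequality for degenerate and singular elliptic equations with unbounded drift}, arXiv:1407.2874.

\bibitem{NU} A.~I. Nazarov and N.~N. Ural'tseva, \emph{The Harnack inequality and related properties for solutions to elliptic and parabolic equations with divergence-free lower-order coefficients}, St. Petersburg Math. J. \textbf{23} (2012).

\bibitem{OP} L.~Orsina and A.~C. Ponce, \emph{Strong maximum principle for Schr\"odinger operators with singular potential}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016).

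\bibitem{Saf} M.~V. Safonov, \emph{Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser.~2 \textbf{229} (2010).

\bibitem{TW} N.~S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. \textbf{150} (1999).

\bibitem{Wan} X.-J. Wang, \emph{The \(k\)-Hessian equation}, Geometric analysis and PDEs, Lecture Notes in Math. \textbf{1977}, Springer, 2009.

\end{thebibliography}

\end{document}
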